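\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{On the weak-core of normal form games with a continuum of players: payoffs depending on individual actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider games on an arbitrary probability space of players in which the payoff $U(t,f(t),f)$ of player $t$ depends both on his own action and on the strategy profile $f$. Askoura proved that the weak-core is nonempty when the own action does not enter, and left the general case open. We prove that it is nonempty when every payoff is quasi-concave and upper semicontinuous and the dependence on the profile is equi-\emph{lower}-semicontinuous. The same argument extends Askoura's theorem to quasi-concave payoffs without an integrable bound. His hypothesis of equi-\emph{upper}-semicontinuity does not suffice for general payoffs: subtracting a linear cost of the own action from payoffs that satisfy all his assumptions can empty the weak-core.
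\end{abstract}

\noindent\textbf{Keywords}: Weak-core; $\alpha$-core; Continuum of players; Normal form games; Equal treatment.

\section{Introduction}

The $\alpha$-core of \citet{Au} consists of the strategy profiles on which no coalition can improve whatever the other players do. \citet{Sc} proved that it is nonempty for finitely many players with compact convex strategy sets and continuous quasi-concave payoffs. With infinitely many players one works with the weak-core of \citet{We}, for which the gains of a blocking coalition must be bounded away from zero.

In a game with a continuum of players, a payoff normally has the form $U(t,f(t),f)$. \citet{As11} obtained a nonempty weak-core for payoffs that depend only on the distribution of $f$. \citet[Theorem 1]{As19} obtained it for payoffs $U(t,f)$ that are concave, integrably bounded and equi-upper-semicontinuous. Both results exclude the own action $f(t)$. For general payoffs Askoura expected that the weak-core could be empty under similar assumptions, but had no example.

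\medskip
Scarf's theorem has been extended in other directions. Nonordered preferences are treated by \citet{Ka} and \citet{MY}, and for a continuum of agents by \citet{YZ}. \citet{Ya} allows an infinite compact set of players with continuous quasi-concave payoffs on the product of the strategy sets. \citet{SG} consider infinite games in which an objection to a profile remains valid against all nearby profiles. This last property also underlies Askoura's proof, and it is lost when own actions matter (Remark \ref{open}). \citet{RY} study the weak $\alpha$-core when payoffs depend on the own action and on the distribution of actions. To our knowledge, Askoura's question has remained open.

\medskip
We answer it in two parts. Theorem \ref{main} gives a nonempty weak-core for general quasi-concave payoffs if their dependence on the profile is equi-lower-semicontinuous, and in particular if it is equicontinuous. The space of players is arbitrary. The theorem also covers two classes of discontinuous payoffs, and it contains Askoura's existence result. Theorem \ref{empty} shows that the literal extension of his result to general payoffs is false. His expectation is therefore correct for upper semicontinuous payoffs and incorrect for equicontinuous ones.

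As in \citet{As19}, we pass to the limit along a net of finite problems. The difficulty is that individual payoffs may oscillate along the net. We prevent this by solving each finite problem so that players with similar opportunities are assigned similar utility levels. The level of a player is a quantile of what he could secure by joining the various objections.

\section{Preliminaries, overall framework}

The players form a probability space $(T,\TT,\mu)$, which may have atoms and which we take to be complete without loss of generality. A \emph{coalition} is a measurable set of positive measure, considered up to null sets. The action set $A$ is a compact convex subset of a separable Banach space $X$. The set $K$ of \emph{profiles} consists of the classes of measurable maps $T\to A$. It carries the weak topology of $L_1(\mu,X)$. We use the following standard facts.

\begin{itemize}
\item[(F1)] $K$ is compact \citep{Di}. Its norm-closed convex subsets are closed, and the closure of a countable subset is metrizable.
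\item[(F2)] If $\xi:T\times A\to\R$ is jointly measurable and upper semicontinuous in $a$, then $t\mapsto\max_a\xi(t,a)$ is measurable and the maximum is attained by a measurable function of $t$. This follows from the projection and selection theorems \citep[Chapter III]{CV}.
\item[(F3)] Let $t\mapsto y_t$ map $T$ into a separable subspace of some $\ell_\infty(I)$, with measurable coordinates. Then the map is Borel (Pettis) and its law is tight (Ulam). Hence there are coalitions $T'$, of measure arbitrarily close to $1$, such that for every $\eps>0$ the set $T'$ is a finite union of measurable sets on each of which $\|y_s-y_t\|\le\eps$. If the range is totally bounded, one can take $T'=T$.
\end{itemize}

We abbreviate upper and lower semicontinuous to usc and lsc. A family $(\xi_i)$ of real functions on a topological space is \emph{equi-usc} if, for every point $x$ and every $\eps>0$, there is a neighborhood of $x$ on which $\xi_i<\xi_i(x)+\eps$ for all $i$. It is \emph{equi-lsc} if $(-\xi_i)$ is equi-usc.

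\section{The weak-core for a strategic normal form game}

A game is a function $U:T\times A\times K\to\R$. We write $U_t=U(t,\cdot,\cdot)$, and
$$u_h(t)=U(t,h(t),h)$$
for the payoff of player $t$ at the profile $h$. An \emph{objection} is a pair $(E,f)$ formed by a coalition and a profile. The profiles that may result when $E$ plays $f$ form the closed convex set
$$Z(E,f)=\{g\in K: g=f\text{ a.e. on }E\}.$$

\begin{definition}[\citealp{As19}]
A coalition $E$ blocks $h\in K$ if there are $f\in K$ and $\eps>0$ such that, for every $g\in Z(E,f)$,
\begin{equation}\label{block}
U(t,f(t),g)>u_h(t)+\eps\quad\text{for a.e. }t\in E.
\end{equation}
The weak-core is the set of profiles that no coalition blocks. The $\alpha$-core is defined in the same way with $\eps=0$.
\end{definition}

\begin{remark}\label{open}
Take $T=A=[0,1]$, Lebesgue measure and $U(t,a,f)=a$. The coalition $T$ blocks the profile $0$. Every neighborhood of $0$ contains the indicator of a small coalition, and $T$ does not block such a profile. So even in this game an objection does not remain valid on a neighborhood.
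\end{remark}

\section{Payoff as a function of the own action and the profile}

\subsection{Existence result}

Our standing assumptions are the following.
\begin{itemize}
\item[(H1)] For each $f\in K$, the function $U(\cdot,\cdot,f)$ is jointly measurable. There is a measurable $\psi:T\to\R_+$ with $|U_t|\le\psi(t)$ for all $t$.
\item[(H2)] For each $t$, the function $U_t$ is quasi-concave and usc on $A\times K$.
\end{itemize}
We say that \emph{small coalitions are negligible} if for every $\eps>0$ there is $\eta>0$ such that $|U(t,a,f)-U(t,a,g)|\le\eps$ for all $t$ and $a$ whenever $\mu\{f\ne g\}<\eta$.

\begin{theorem}\label{main}
Under (H1) and (H2), the weak-core is nonempty in each of the following cases.
\begin{itemize}
\item[(a)] $U$ does not depend on $a$, and $\{U_t:t\in T\}$ is equi-usc.
\item[(b)] $\{U(t,a,\cdot):t\in T,\ a\in A\}$ is equi-lsc on $K$.
\item[(c)] $\{U_t:t\in T\}$ is totally bounded for the supremum norm.
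\item[(d)] $\{U_t:t\in T\}$ is separable for the supremum norm, and small coalitions are negligible.
\end{itemize}
\end{theorem}

Case (a) is Askoura's theorem, with quasi-concavity in place of concavity and without integrability of $\psi$. Its proof uses only the compactness of the topology on $K$, so it applies to all the topologies he allows. Cases (b)--(d) admit own actions. Case (c) includes all games with finitely many payoff functions.

We deduce the four cases from one statement that needs only (H1) and (H2). For each coalition $C$, fix a coalition $C^*\subset C$ on which $\psi$ is essentially bounded, with $C^*=C$ whenever possible. For a measurable function $\xi$, a profile $\phi$ and a nonempty closed set $Z\subset K$, put
$$\ell_C(\xi)=\essinf_{C^*}\xi,\qquad r(C,\phi,Z)=\inf_{g\in Z}\ell_C\big(U(\cdot,\phi(\cdot),g)\big),\qquad v(C,Z)=\sup_{\phi\in K}r(C,\phi,Z).$$
The numbers $r$ and $v$ are finite. One may read $v(C,Z)$ as the level that the members of $C$ can secure when the profile is known to lie in $Z$.

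\begin{definition}
A coalition $S$ is $\eps$-homogeneous if $\psi$ is essentially bounded on $S$ and $|v(C,Z)-v(D,Z)|\le\eps$ for all coalitions $C,D\subset S$ and all nonempty closed $Z\subset K$. It is passive if the functions $U_t$, $t\in S$, do not depend on $a$ and form an equi-usc family. A coalition is regular if, for every $\eps>0$, it is covered by finitely many coalitions each of which is $\eps$-homogeneous or passive.
\end{definition}

\begin{theorem}\label{regular}
Under (H1) and (H2), there is a profile that no regular coalition blocks.
\end{theorem}

The finite problems are solved by the next lemma, proved in Section \ref{finite}. Property (iii) is the equal treatment announced in the introduction.

\begin{lemma}\label{scarf}
Let $\pi$ be a finite partition of $T$ into coalitions, called cells, and let $\eta>0$. Let $(E_k,f_k)$, $1\le k\le m$, be objections such that each $E_k$ is a union of cells. Put $Z_0=K$ and $Z_k=Z(E_k,f_k)$. There are $h\in K$ and numbers $w_C$, $C\in\pi$, such that:
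\begin{itemize}
\item[(i)] $\ell_C(u_h)\ge w_C-\eta$ for every cell $C$;
\item[(ii)] for each $k\ge1$, some cell $C\subset E_k$ satisfies $w_C\ge r(C,f_k,Z_k)-\eta$;
\item[(iii)] $|w_C-w_D|\le\max_{0\le k\le m}|v(C,Z_k)-v(D,Z_k)|$ for all cells $C,D$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{regular}]
Consider the triples $\alpha=(\pi,\mathcal O,\eta)$ to which Lemma \ref{scarf} applies, where $\mathcal O$ is the finite set of objections. They form a directed set when a later triple has a finer partition, more objections and a smaller $\eta$. Let $(h_\alpha,w^\alpha)$ be given by the lemma. After passing to a subnet, $h_\alpha$ converges to some $h\in K$.

Suppose that a regular coalition $E$ blocks $h$, with $f$ and $\eps$ as in \eqref{block}. Put $\theta=\eps/5$, and cover $E$ by finitely many coalitions $S$, each $\theta$-homogeneous or passive. For large $\alpha$ we have $(E,f)\in\mathcal O$ and $\eta\le\theta$, and each $S$ is a union of cells. We claim that for each $S$ and all large $\alpha$,
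\begin{equation}\label{upper}
w^\alpha_C\le\ell_C(u_h)+3\theta\quad\text{for every cell }C\subset S.
\end{equation}

If $S$ is passive, then $u_{h_\alpha}\le u_h+\theta$ on $S$ for large $\alpha$, and \eqref{upper} follows from (i).

Let $S$ be $\theta$-homogeneous. Put $b=\essinf_S u_h$ and
$$F=\{g\in K:u_g\ge b+\theta\text{ a.e. on }S\}.$$
The set $F$ is convex by quasi-concavity. It is norm-closed, because each $U_t$ is usc and a norm-convergent sequence converges weakly and, along a subsequence, almost everywhere. Thus $F$ is closed. Since $h\notin F$, we have $h_\alpha\notin F$ for large $\alpha$. Fix a cell $C\subset S$. Every cell $D\subset S$ satisfies $D^*=D$ and, by (iii), $w^\alpha_D\ge w^\alpha_C-\theta$. Hence (i) gives $u_{h_\alpha}\ge w^\alpha_C-2\theta$ a.e. on $S$. As $h_\alpha\notin F$, it follows that $w^\alpha_C<b+3\theta\le\ell_C(u_h)+3\theta$. This proves the claim.

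By \eqref{block}, every cell $C\subset E$ satisfies $r(C,f,Z(E,f))\ge\ell_C(u_h)+5\theta$. By (ii), one of these cells has $w^\alpha_C\ge\ell_C(u_h)+4\theta$. It lies in one of the sets $S$, which contradicts \eqref{upper}.
\end{proof}

Two more lemmas, proved in Sections \ref{reg} and \ref{rob}, connect Theorem \ref{regular} with Theorem \ref{main}. In case (c) we take $\psi$ constant.

\begin{lemma}\label{large}
In cases (a) and (c), $T$ is regular. In cases (b) and (d), there are regular coalitions of measure arbitrarily close to $1$.
\end{lemma}

\begin{lemma}\label{robust}
In cases (b) and (d), if $E$ blocks $h$, there is $\eta>0$ such that every coalition $E'\subset E$ with $\mu(E\setminus E')<\eta$ blocks $h$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h$ be given by Theorem \ref{regular}. A subcoalition of a regular coalition is regular. In cases (a) and (c), every coalition is therefore regular, and $h$ is in the weak-core. In cases (b) and (d), suppose that $E$ blocks $h$. By Lemmas \ref{large} and \ref{robust}, so does $E\cap T'$ for a regular coalition $T'$ of measure close enough to $1$. This is impossible, because $E\cap T'$ is regular.
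\end{proof}

\begin{proposition}\label{cont}
Let $T$ be a compact space whose Borel sets are measurable. If $U$ is continuous on $T\times A\times K$ and each $U_t$ is quasi-concave, then the weak-core is nonempty.
\end{proposition}

\begin{proof}
The function $U$ is bounded, and $U(\cdot,\cdot,f)$ is a Carath\'eodory function, so (H1) and (H2) hold. Since $T\times A$ is compact, the family $\{U(t,a,\cdot)\}$ is equicontinuous. Apply case (b).
\end{proof}

\subsection{The semicontinuity hypothesis and the need for the weak-core}

We now show that equi-lsc cannot be replaced by equi-usc in case (b), even for concave payoffs.

\begin{theorem}\label{empty}
Let $T=(0,1]$ with Lebesgue measure and $A=[0,1]^2$. There is a bounded function $V:T\times K\to\R$, measurable in $t$, such that $\{V(t,\cdot):t\in T\}$ is a countable equi-usc family of concave functions and the game
$$U(t,(a_1,a_2),f)=V(t,f)-a_1$$
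has an empty weak-core.
\end{theorem}

Here $V$ meets every assumption of \citet[Theorem 1]{As19}, and the functions $U_t$ are concave and equi-usc on $A\times K$. In the construction, any one group of players can be excluded by the others at no loss to them. A similar mechanism produces side-payment games whose cores contain no countably additive measure; see \citet{Kan} for that phenomenon.

\begin{proof}
For $x\in[0,1]^{\N}$, put
$$L(x)=\sup_F\frac1{|F|}\Big(\sum_{i\in F}x_i-1\Big)^+,$$
where $F$ ranges over the nonempty finite subsets of $\N$. Then $\limsup_i x_i\le L(x)\le1$, and $L(x)=0$ if at most one coordinate of $x$ is nonzero.

Partition $T$ into intervals $T_j$, $j\in\N$, and each $T_j$ into intervals $T_{jk}$, $k\in\N$, all of positive length. Let $j(t)$ be the index with $t\in T_{j(t)}$. For a profile $f=(e,y)$, let $y_{jk}$ be the mean of $y$ on $T_{jk}$, and define
\begin{gather*}
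d_k(f)=\inf_{j\ne k}y_{jk},\qquad z_k(f)=L\big((y_{jk})_{j\in\N}\big),\qquad \zeta(f)=L\big((z_k(f))_{k\in\N}\big),\\
s_k(f)=1-\max\{z_k(f),\zeta(f)\},\qquad G(f)=\int_T\min\{1,\,d_{j(t)}(f)+e(t)\}\,dt,\\
V(t,f)=s_{j(t)}(f)+\tfrac12G(f).
\end{gather*}
Think of $e$ as effort and of $y_{jk}$ as the vote of group $j$ to deprive group $k$ of the service $s_k$. The savings $d_k$ and the efforts go into a common fund $G$. Since $z_k\ge d_k$, we have
\begin{equation}\label{service}
s_k\le1-d_k.
\end{equation}

\emph{Regularity.} Each $y_{jk}$ is affine and continuous in $f$. So $d_k$ is concave and usc, while $z_k$ and $\zeta$ are convex and lsc. Hence $s_k$ is concave and usc. The function $G$ is concave, and it is usc for the norm by Fatou's lemma, so it is usc by (F1).

To see that $(s_k)$ is equi-usc, fix $f$ and $\eps>0$. For all but finitely many $k$ we have $z_k(f)\le\zeta(f)+\eps$. For these $k$, and for $f'$ in the open set $\{\zeta>\zeta(f)-\eps\}$,
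$$s_k(f')\le1-\zeta(f')<1-\zeta(f)+\eps\le s_k(f)+2\eps.$$
The finitely many remaining $s_k$ are usc. Thus $V$ has the stated properties.

\emph{Emptiness.} Let $h=(e,y)$ be any profile, and put $p(t)=\min\{1,d_{j(t)}(h)+e(t)\}$. Then $G(h)=\int_T p$, and \eqref{service} gives
\begin{equation}\label{status}
u_h(t)\le1-p(t)+\tfrac12G(h).
\end{equation}
If $p=1$ a.e., then $u_h\le\frac12$ a.e. The profile $(0,0)$ gives everyone the payoff $1$, so $T$ blocks $h$.

Otherwise $\gamma=\int_{T_k}(1-p)>0$ for some $k$. Let $E=T\setminus T_k$ play $f=(p,y')$, where $y'$ is the indicator of $\bigcup_{j\ne k}T_{jk}$. Take any $g\in Z(E,f)$. For $i\ne k$, only group $k$ can cast a nonzero vote against group $i$, so $z_i(g)=0$. Therefore $\zeta(g)=0$, and $s_i(g)=1$ for all $i\ne k$. Moreover $d_k(g)=1$, whence
$$G(g)\ge\int_Ep+\mu(T_k)=G(h)+\gamma.$$
With \eqref{status}, this yields for a.e. $t\in E$
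$$U(t,f(t),g)=1-p(t)+\tfrac12G(g)\ge u_h(t)+\tfrac12\gamma.$$
So $E$ blocks $h$.
\end{proof}

Example 2 of \citet{As19} has an empty $\alpha$-core, but its payoffs are only shown to be usc. The next example shows that the $\alpha$-core can be empty in the setting of Proposition \ref{cont}. It adapts the overlapping generations phenomenon of \citet{HJK}.

\begin{example}
Let $T=A=[0,1]$ with Lebesgue measure, and $T_n=(4^{-n},4^{-n+1}]$ for $n\ge1$. Write $x_n$ for the mean of a profile on $T_n$. Given a measurable function $c$ that is positive a.e., put $U_0=0$ and
$$U(t,a,f)=c(t)\,(2x_{n+1}-x_n)\quad\text{for }t\in T_n.$$
Every profile falls under one of three cases.
\begin{itemize}
\item All $x_n$ vanish. Then $T$ plays $1$, and player $t$ gains $c(t)$.
\item $2x_{n+1}<x_n$ for some $n$. Then $T_n$ plays $0$, and its members gain at least $c(t)(x_n-2x_{n+1})$.
\item Neither holds. Then there is $n$ with $x_k\ge2^{n-k}x_n>0$ for all $k\ge n$. The coalition $\bigcup_{k\ge n}T_k$ plays $x_k-3^{n-k}x_n$ on $T_k$, and the members of $T_k$ gain $c(t)\,3^{n-k-1}x_n$.
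\end{itemize}
So the $\alpha$-core is empty. If $c(t)$ is the distance from $t$ to $\{0\}\cup\{4^{-n}:n\ge0\}$, then $U$ is jointly continuous and each $U_t$ is affine.

If instead $c=3^k$ on $T_k$, the gains are bounded away from zero in all three cases, and the weak-core is empty. The payoffs then form a countable, integrably bounded family of continuous affine functions. Hence neither the uniformity in (b) nor negligibility in (d) can be dropped.
\end{example}

\begin{remark}
We do not know whether equi-usc suffices for general payoffs when each $U_t$ is continuous, or whether separability is needed in case (d).
\end{remark}

\section{Payoff as a function of distributions of strategies}

Let $\PP(A)$ be the space of probability measures on $A$ with the weak topology, and let $W:T\times A\times\PP(A)\to\R$. Consider the game
$$U(t,a,f)=W(t,a,\mu f^{-1}).$$
Example 3 of \citet{As19} has a finite action set, payoffs that are continuous and concave in the distribution, and an empty weak-core. Quasi-concavity in the pair $(a,f)$ restores existence, although $f\mapsto\mu f^{-1}$ is in general not weakly continuous. Payoffs of this form are also the subject of \citet{RY}. We know that work only in outline, and it may overlap with the following application.

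\begin{proposition}
Suppose that $W$ is measurable in $t$ and continuous in $(a,p)$, that the family $\{W(t,a,\cdot)\}$ is equicontinuous, and that each $U_t$ is quasi-concave. Then the weak-core is nonempty.
\end{proposition}

\begin{proof}
Condition (H1) holds with $\psi(t)=\max|W(t,\cdot,\cdot)|$. Each $U_t$ is norm-continuous and quasi-concave, hence weakly usc, so (H2) holds. The family $\{U_t\}$ is separable because $C(A\times\PP(A))$ is. Equicontinuity on the compact metric space $\PP(A)$ is uniform, and the Prokhorov distance between $\mu f^{-1}$ and $\mu g^{-1}$ is at most $\mu\{f\ne g\}$. So small coalitions are negligible, and case (d) of Theorem \ref{main} applies.
\end{proof}

For instance, the proposition covers the coordination game with measurable ideal points $a_0:T\to A$ and payoffs $W(t,a,p)=-\|a-a_0(t)\|^2-\int\|a-b\|^2\,p(db)$.

\section{Appendix}

\subsection{A finite problem with equal treatment}\label{finite}

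The third step below adapts the convex decomposition of \citet{Sc} to the case where players outside $E_k$ may join the $k$th objection.

\begin{proof}[Proof of Lemma \ref{scarf}]
Put $E_0=\emptyset$ and $v_{Ck}=v(C,Z_k)$. For $C\subset E_k$, put $r_{Ck}=r(C,f_k,Z_k)-\eta$, so that $r_{Ck}<v_{Ck}$.

\emph{Step 1: a fixed point.} Let $\Omega$ be the compact convex set of vectors $w\in\R^\pi$ that satisfy (iii) and $v_{C0}\le w_C\le\max_kv_{Ck}$ for all $C$. Let $\Delta=\{1\}\times[0,2]^m$, with coordinates $\delta_0,\dots,\delta_m$. For $\delta\in\Delta$, let $\Phi(\delta)$ be the set of $w\in\Omega$ such that
\begin{equation}\label{quantile}
\sum_{k:\,v_{Ck}>w_C}\delta_k\ \le\ 1\ \le\sum_{k:\,v_{Ck}\ge w_C}\delta_k\qquad\text{for every cell }C.
\end{equation}
Both sums are nonincreasing in $w_C$, so $\Phi(\delta)$ is convex. As functions of $(\delta,w)$, the first is lsc and the second is usc, so $\Phi$ has a closed graph. Define the quantile
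$$q_C=\max\Big\{x\in\R:\sum_{k:\,v_{Ck}\ge x}\delta_k\ge1\Big\}.$$
It satisfies \eqref{quantile}, and $v_{C0}\le q_C\le\max_kv_{Ck}$ because $\delta_0=1$. It is a nondecreasing function of $(v_{Ck})_k$ that commutes with adding a constant to all coordinates. Hence $q$ satisfies (iii), and $q\in\Phi(\delta)$.

For $k\ge1$, put $\gamma_k(w)=\min_{C\subset E_k}(r_{Ck}-w_C)$. Let $\Psi(w)$ be the set of $\delta\in\Delta$ that maximize $\sum_{k\ge1}\delta_k\gamma_k(w)$. Kakutani's theorem gives a pair $(\delta,w)$ with $w\in\Phi(\delta)$ and $\delta\in\Psi(w)$. Property (iii) holds since $w\in\Omega$.

If $\gamma_k(w)>0$, then $\delta_k=2$ and $v_{Ck}>w_C$ for every $C\subset E_k$, contrary to \eqref{quantile}. So $\gamma_k(w)\le0$ for all $k\ge1$, which is (ii). Also, $\delta_k>0$ forces $\gamma_k(w)\ge0$. Therefore
\begin{equation}\label{active}
\delta_k>0\text{ and }C\subset E_k\quad\Longrightarrow\quad w_C\le r_{Ck}<v_{Ck}.
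\end{equation}

\emph{Step 2: the profile.} By \eqref{quantile}, we can choose $\lambda_{Ck}\in[0,\delta_k]$ with $\sum_k\lambda_{Ck}=1$, such that $\lambda_{Ck}=\delta_k$ if $v_{Ck}>w_C$ and $\lambda_{Ck}=0$ if $v_{Ck}<w_C$. By \eqref{active}, $\lambda_{Ck}=\delta_k$ whenever $C\subset E_k$.

If $C\subset E_k$, put $\phi_{Ck}=f_k$. Otherwise choose $\phi_{Ck}\in K$ with $r(C,\phi_{Ck},Z_k)\ge v_{Ck}-\eta$. In both cases,
\begin{equation}\label{secure}
\lambda_{Ck}>0\quad\Longrightarrow\quad r(C,\phi_{Ck},Z_k)\ge w_C-\eta.
\end{equation}
Define $h=\sum_k\lambda_{Ck}\phi_{Ck}$ on each cell $C$.

\emph{Step 3: proof of (i).} Fix a cell $C$. We construct profiles $g_k\in Z_k$ with $h=\sum_k\lambda_{Ck}g_k$, working on one cell $D$ at a time. Let $I=\{k:D\subset E_k\}$. For $k\in I$, put $g_k=f_k=\phi_{Dk}$ on $D$. Set
$$\beta_k=\lambda_{Dk}-\lambda_{Ck}\quad(k\in I),\qquad\beta_k=\lambda_{Dk}\quad(k\notin I).$$
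These numbers are nonnegative, because $\lambda_{Dk}=\delta_k$ for $k\in I$. Their sum is $\beta=\sum_{k\notin I}\lambda_{Ck}$. For $k\notin I$, put $g_k=\beta^{-1}\sum_l\beta_l\phi_{Dl}$ on $D$ if $\beta>0$, and $g_k=h$ on $D$ if $\beta=0$. Then, on $D$,
$$\sum_k\lambda_{Ck}g_k=\sum_{k\in I}\lambda_{Ck}\phi_{Dk}+\sum_l\beta_l\phi_{Dl}=\sum_k\lambda_{Dk}\phi_{Dk}=h.$$
By construction $g_k=f_k$ on $E_k$, so $g_k\in Z_k$.

For $t\in C$ we now have $(h(t),h)=\sum_k\lambda_{Ck}(\phi_{Ck}(t),g_k)$ in $A\times K$. Quasi-concavity and \eqref{secure} give, for a.e. $t\in C^*$,
$$u_h(t)\ge\min_{k:\,\lambda_{Ck}>0}U(t,\phi_{Ck}(t),g_k)\ge w_C-\eta.$$
This is (i).
\end{proof}

\subsection{Large regular coalitions}\label{reg}

In case (b), let $Z\subset K$ be nonempty and closed, and let $\eps>0$. Cover $Z$ by finitely many of the neighborhoods provided by equi-lower-semicontinuity. This gives a finite set $J\subset Z$ and an open set $O\supset Z$ such that
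\begin{equation}\label{cover}
U(t,a,g')\ge\min_{g\in J}U(t,a,g)-\eps\qquad\text{for all }t\in T,\ a\in A,\ g'\in O.
\end{equation}

\begin{proof}[Proof of Lemma \ref{large}]
In case (a), $T$ is passive.

\emph{Cases (c) and (d).} Let $S$ be a coalition on which $\psi$ is bounded and $\|U_s-U_t\|\le\eps$ for all $s,t\in S$. We show that $S$ is $2\eps$-homogeneous. Take coalitions $C,D\subset S$, a player $s\in S$ and a profile $\phi$, and put $x=r(C,\phi,Z)$. For every $g\in Z$, the closed set $\{a:U(s,a,g)\ge x-\eps\}$ contains $\phi(t)$ for a.e. $t\in C$. It therefore contains the support of the law of $\phi$ on $C$. Any point $a$ of this support satisfies $U(t,a,g)\ge x-2\eps$ for all $t\in S$ and all $g\in Z$. Hence $v(D,Z)\ge x-2\eps$, and so $v(D,Z)\ge v(C,Z)-2\eps$.

Now apply (F3) to $t\mapsto U_t$. In case (c), it shows that $T$ is regular. In case (d), it shows that $T'\cap\{\psi\le M\}$ is regular, and this set can have measure arbitrarily close to $1$.

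\emph{Case (b).} Each $U(t,a,\cdot)$ is continuous. For nonempty closed $Z\subset K$, put
$$m_Z(t)=\max_{a\in A}\min_{g\in Z}U(t,a,g).$$
If $J$ is finite, then by (F2) the function $m_J$ is measurable and the maximum is attained by a profile. For $Z$, $\eps$ and $J$ as in \eqref{cover}, we obtain
$$\ell_C(m_J)-\eps\le v(C,Z)\le\ell_C(m_J)\qquad\text{for every coalition }C.$$
The first inequality uses that profile and \eqref{cover}, and the second uses $J\subset Z$. Consequently, a coalition on which $\psi$ is bounded is $2\eps$-homogeneous as soon as every $m_J$, with $J$ finite, has essential oscillation at most $\eps$ on it. It remains to find such coalitions.

Let $K_0\subset K$ be closed and metrizable, and let $\mathcal H$ be the compact space of its nonempty closed subsets, with the Hausdorff metric. For fixed $t$, the function $Z\mapsto m_Z(t)$ is continuous on $\mathcal H$. It is lsc as a supremum of continuous functions. For upper semicontinuity, let $Z_n\to Z$, and choose maximizers $a_n$ for $Z_n$. Pass to a subsequence along which $m_{Z_n}(t)$ tends to its upper limit and $a_n\to a$. Every $g\in Z$ is a limit of points $g_n\in Z_n$, so
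$$U(t,a,g)\ge\limsup_nU(t,a_n,g_n)\ge\lim_nm_{Z_n}(t),$$
as required.

By (F1), any countable family of finite subsets of $K$ lies in some such $\mathcal H$. Hence every sequence $(m_{J_n})$ has a pointwise convergent subsequence. The set of all $m_J$ is thus totally bounded, and so separable, for convergence in measure. Choose a countable family $\mathcal J$ for which $\{m_J:J\in\mathcal J\}$ is dense in this set, and a space $\mathcal H$ containing $\mathcal J$.

Since $C(\mathcal H)$ is separable, the map $t\mapsto(m_J(t))_{J\in\mathcal J}$ takes values in a separable subspace of $\ell_\infty(\mathcal J)$. Let $T'$ be given by (F3). For every $\eps>0$, it is a finite union of measurable sets on which all $m_J$, $J\in\mathcal J$, oscillate by at most $\eps$. Every other $m_J$ is an almost everywhere limit of a sequence of these functions, so its essential oscillation on the same sets is at most $\eps$. Therefore $T'\cap\{\psi\le M\}$ is regular, and its measure can be made arbitrarily close to $1$.
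\end{proof}

\subsection{Removing a few members from a blocking coalition}\label{rob}

\begin{proof}[Proof of Lemma \ref{robust}]
Let $f$ and $\eps$ be as in \eqref{block}, and put $Z=Z(E,f)$.

In case (d), take the number $\eta$ that negligibility associates with $\eps/2$. If $\mu(E\setminus E')<\eta$, every $g'\in Z(E',f)$ differs from some $g\in Z$ only on $E\setminus E'$. So \eqref{block} holds for $g'$ with $\eps/2$ in place of $\eps$.

In case (b), take $J$ and $O$ from \eqref{cover} for $Z$ and $\eps/2$. There is $\eta>0$ such that $O$ contains every profile $g'$ with $\mu\{t\in E:g'(t)\ne f(t)\}<\eta$. Otherwise there would be profiles $g_n\in K\setminus O$ with $1_E(g_n-f)\to0$ in norm, and a cluster point of $(g_n)$ would belong to both $K\setminus O$ and $Z$. If $\mu(E\setminus E')<\eta$, we therefore have $Z(E',f)\subset O$. For $g'\in Z(E',f)$, inequality \eqref{cover} and the finitely many inequalities \eqref{block} with $g\in J$ give
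$$U(t,f(t),g')>u_h(t)+\eps/2\quad\text{for a.e. }t\in E'.$$
Thus $E'$ blocks $h$.
\end{proof}

\end{document}
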